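\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\stm}[2]{\medskip\noindent\textbf{#1.} {\itshape #2}\medskip}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Almost every random fluctuation leads to quadratic escape from KAM islands}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Particles inside Kolmogorov-Arnold-Moser (KAM) islands can escape when the dynamics fluctuates at random. Random walk models predict a rate quadratic in the amplitude $\xi$ of the fluctuation. These models average over the noise, whereas in a random map all particles feel the same realisation. We prove the quadratic exponent for almost every realisation, with time sent to infinity first and without assuming integrability. Near a Diophantine invariant circle with twist, under a non-degenerate perturbation, the fraction of surviving particles decays at a rate at most $\xi^{2-o(1)}$. The particles that never escape form a set of codimension at most $\xi^{4/3-o(1)}$. Both exponents are optimal. For the scattering map studied by Rodrigues, de Moura and Grebogi we obtain the two-sided law $\xi^{2+o(1)}$, and we show that their fitted scaling $\xi^{0.37}$ of the codimension cannot persist for weak noise.
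\end{abstract}

\maketitle

In a scattering problem one follows particles until they leave a region $W$ of the phase space. Two quantities summarise the process: the fraction $P(n)$ of particles still in $W$ after $n$ iterations, and the fractal dimension of the set that never leaves. For hyperbolic dynamics one has
\begin{displaymath}
P(n)\sim e^{-\kappa n},
\end{displaymath}
and the codimension of that set is tied to the ratio of the escape rate $\kappa$ to the Lyapunov exponent~\cite{KG}. Area-preserving maps, however, usually have KAM islands. Their invariant circles confine a positive area for all time, so that both the rate and the codimension vanish~\cite{LFO}.

A fluctuating environment breaks these barriers. When it acts on all particles at once, the natural description is a \emph{random map}~\cite{RGO},
\begin{equation}
z_{n+1}=f_{\xi\omega_n}(z_n),
\label{eq.random}
\end{equation}
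with one random sequence $\omega_0,\omega_1,\dots$ shared by all initial conditions. Rodrigues, de Moura and Grebogi~\cite{RMG} observed that particles then leave the islands exponentially. They proposed $\kappa\sim\xi^2$ on the basis of a random walk model and simulations, and fitted the law $\xi^{0.37}$ to the codimension. This raises the question: \textbf{which of these laws hold, at arbitrarily long times, for a single realisation of the noise?}

Diffusion across invariant curves has been studied by averaging~\cite{FW,BST}, and its effect on trapping has been modelled and measured in Refs.~\cite{AE,KKK,HM}. These works describe one particle, or equivalently the mean $\E P(n)$. B\'odai, Altmann and Endler~\cite{BAE} showed that the rate for a fixed realisation is at least the rate of the mean, and that the two differ already for baker maps. Thus the mean gives no upper bound on $\kappa$. The difficulty is that the survivors gather in ever thinner filaments, while every rare stretch of noise eventually occurs and might remove them all. The closest rigorous results known to us concern stochastic flows. There, exceptional points can follow a prescribed path within a logarithmically growing distance~\cite{SS}, and the points that escape linearly have full dimension~\cite{DKK}. We need confinement to a fixed region, together with its cost as $\xi\to0$.

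In this paper we show that \emph{for almost every realisation the quadratic exponent is correct, whereas the codimension is at most about $\xi^{4/3}$}. We build a population of survivors from two mechanisms. For typical noise, a repeated choice between two particles holds the population near an invariant circle at a diffusive cost. For all other noise, a variational argument prevents its extinction. We then prove the opposite bound, apply both to the map of Ref.~\cite{RMG}, and finally consider the dimension.

Let $f_\varepsilon$, with $\varepsilon$ near $0\in\mathbb R^d$, be a $C^\infty$ family of diffeomorphisms of the plane preserving area and orientation, or of exact symplectic diffeomorphisms of the cylinder. The $\omega_n\in\mathbb R^d$ are independent, identically distributed and bounded, with zero mean and identity covariance. We write $F_n$ for the composition of the first $n$ maps in Eq.~(\ref{eq.random}).

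Suppose that $f_0$ has an invariant circle $\Gamma$ on which it is smoothly conjugate to a Diophantine rotation. The Birkhoff normal form (see, e.g., Ref.~\cite{Kri}) gives, for every $r$, area-preserving coordinates $(\theta,I)\in\mathbb R/\mathbb Z\times\mathbb R$ near $\Gamma=\{I=0\}$ in which $f_0(\theta,I)=(\theta+\Omega(I),I)+O(I^r)$. Let $b(\theta,I)=\partial_\varepsilon(I\circ f_\varepsilon)|_{\varepsilon=0}$, and let $b(\theta)=b(\theta,0)$ be the component of the perturbation normal to $\Gamma$. Our hypothesis is
\begin{equation}
\Omega'(0)\neq0,\qquad b(\theta)\ \text{has least period }1.
\tag{H}
\end{equation}

As in Ref.~\cite{RMG}, the initial conditions are uniform on a segment $\Sigma$. For a fixed realisation, let $\mathcal S\subset\Sigma$ be the set of points that never leave $W$. Let $\underline\kappa$ and $\overline\kappa$ be the lower and upper limits of $-n^{-1}\ln P(n)$ as $n\to\infty$. Throughout, $c$ and $C$ are positive constants independent of $\xi$, while $C_\xi$ may depend on it.

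\stm{Theorem 1}{(i) Assume (H). Let $W$ be a neighbourhood of $\Gamma$, let $\Sigma$ cross $\Gamma$ transversally, and let $\eta>0$. For each sufficiently small $\xi>0$, almost surely,
\begin{equation}
\overline\kappa\le\xi^{2-\eta},\qquad \dim_H\mathcal S\ge1-\xi^{4/3-\eta}.
\label{eq.law}
\end{equation}
(ii) Let $d=1$, and let $W$ be a closed topological disc in the plane on which the field $X=(\partial_\varepsilon f_\varepsilon|_{\varepsilon=0})\circ f_0^{-1}$ has no zero. For each sufficiently small $\xi>0$ and almost every segment of a parallel family, $\underline\kappa\ge c\xi^2$ almost surely.}

To prove (i), rescale $I$ so that $\Omega'(0)=1$. Fix a small $0<\sigma\le1/20$ and set
\begin{displaymath}
w=\xi^{\sigma},\qquad N=\lfloor\xi^{-2+3\sigma}\rfloor,\qquad \ell=\xi\sqrt N,\qquad \chi=\xi^{2/3}.
\end{displaymath}
We work in the \emph{layer} $|I|\le4w$, which lies in $W$. With $r\ge3+2/\sigma$, the random map on $|I|\le5w$ is
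\begin{equation}
\theta'=\theta+\Omega(I)+O(\xi),\qquad I'=I+\xi\,\omega\cdot b(\theta,I)+O(\xi^2),
\label{eq.nf}
\end{equation}
with errors in the $C^2$ sense. Exactness gives $\int b(\theta)\,d\theta=0$. Distances are Euclidean in $(\theta,I)$, and $L\ge2$ bounds the first two derivatives of the maps and their inverses. In probabilistic estimates we stop an orbit once it has left the layer, at the end of the current group of steps if steps are grouped. If $|I_0|\le2w$, Azuma's inequality gives
\begin{equation}
\Pr\Big(\max_{n\le N}|I_n-I_0|>w/2\Big)\le2\exp(-c\xi^{-\sigma}).
\label{eq.azuma}
\end{equation}

We first show that two particles separate, although they feel the same noise. For two orbits put $q=\theta-\tilde\theta$ (mod 1), $p=(I-\tilde I)/\chi$ and $v=(q,p)$. Let $|v|$ be the distance of $v$ to the origin, and $|v|_1=\min(1,|v|)$. Equation~(\ref{eq.nf}) gives
\begin{equation}
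\begin{split}
q'&=q+\chi p+o(\chi)|v|,\\
p'&=p+\sqrt\chi\,\omega\cdot\big[b(\theta)-b(\theta-q)+o(1)|v|_1\big]+O(\chi^2)|v|_1,
\end{split}
\label{eq.pair}
\end{equation}
where the bracket does not depend on the current $\omega$. Define
\begin{displaymath}
\D=p\,\partial_q+\tfrac12D(q)\,\partial_p^2,\qquad D(q)=\int|b(\theta)-b(\theta-q)|^2d\theta .
\end{displaymath}
By (H), $D(q)>0$ for $q\ne0$, and $D(q)\sim4k^3q^2$ as $q\to0$, where $4k^3=\int|b'|^2>0$.

Let $U(v)$ be smooth off the origin, with derivatives of order $j=1,2,3$ that are $O(|v|^{-j})$ near it. Write $\E_n$ for expectation given the noise before time $n$. Taylor's formula gives, uniformly for bounded $p$,
\begin{equation}
\E_n\big[U(v_{n+n_0})-U(v_n)\big]=\chi n_0\big[\D U(v_n)+\rho\big],
\label{eq.gen}
\end{equation}
where $|\rho|$ is as small as we wish if first $n_0$ is large and then $\xi$ is small. Indeed, during $n_0$ steps $v$ changes by $o(|v|)$ and $\theta$ follows an irrational rotation up to $o(1)$. Averages along this rotation converge uniformly to integrals.

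A tangent vector, in the same scaling, obeys Eq.~(\ref{eq.pair}) with $b'(\theta)q$ in place of $b(\theta)-b(\theta-q)$ and $|v|$ in place of $|v|_1$. If $U(tv)=U(v)+\ln t$, it satisfies Eq.~(\ref{eq.gen}) for all $v\neq0$, with the operator $\D_0=p\,\partial_q+2k^3q^2\partial_p^2$. The scale $\xi^{2/3}$ is familiar from noisy shears and Hamiltonian flows~\cite{PW,BG}. We need the following finite-time version.

\stm{Lemma 1}{There is $M\ge3$ such that the following holds with $K=\xi^{-M}$. Take a point with $|I_0|\le2w$ and a unit vector $e$ there, and put $a_n=|DF_ne|$. With probability at least $1-\xi^8$,
\begin{equation}
|I_n-I_0|\le w/2,\qquad a_n/a_j\ge K^{-1}e^{c\chi(n-j)}\qquad(0\le j\le n\le N).
\label{eq.regular}
\end{equation}}

\pf Put $y=p+kq$ and $G_0=\frac12\ln(y^2+k^2q^2)$. Differentiation gives
\begin{displaymath}
\D_0G_0=k\left(\frac{y^2-k^2q^2}{y^2+k^2q^2}\right)^2 ,
\end{displaymath}
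which vanishes only at $p/q=0$ and $p/q=-2k$. Choose a smooth compactly supported $g$ with $g'=0$ and $g''>0$ at these two values. Then $\D_0[g(p/q)]=2k^3g''>0$ there. Adding a small multiple of $g(p/q)$ to $G_0$ gives a function $G$ with $\D_0G\ge c$ and $G(tv)=G(v)+\ln t$.

The change $\Delta G$ over $n_0$ steps is $O(\sqrt\chi)$. By Eq.~(\ref{eq.gen}), for a small fixed $s>0$,
\begin{displaymath}
\E_ne^{-s\Delta G}\le1-cs\chi+Cs^2\chi\le e^{-c'\chi}.
\end{displaymath}
We iterate this and return to the unscaled norm. On the event that the orbit is in the layer up to time $n$, the expectation of $(a_j/a_n)^s$ is at most $C\chi^{-1}e^{-c\chi(n-j)}$. Markov's inequality, a union bound over $(j,n)$ and Eq.~(\ref{eq.azuma}) prove the claim for large $M$.\eop

\stm{Lemma 2}{Let $\xi^{-1}\le t\le N$. Take two points with $|I|\le2w$ whose distance lies between $K^{-21}$ and $\chi$. As $\xi\to0$, uniformly in these choices, the process
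\begin{displaymath}
(\xi\sqrt t)^{-1}\big(I_{\lfloor st\rfloor}-I_0,\ \tilde I_{\lfloor st\rfloor}-\tilde I_0\big),\qquad0\le s\le1,
\end{displaymath}
converges in law to two independent Brownian motions with variance $\int|b|^2$ per unit time.}

\pf Fix $R\ge1$. We first show that the fraction of times $n<t$ with $|p_n|\le R$ tends to zero in mean.

Let $H=p^2/2+c_1p\sin2\pi q$. For small $c_1>0$, the function $\D H=D(q)/2+2\pi c_1p^2\cos2\pi q$ is positive on $|p|\le2R$, except at the origin. Near the origin $\D G\ge c$. Multiply $G$ by a cutoff supported near the origin, and add a large multiple of $H$. This gives $U_0$ with $\D U_0\ge c$ on $|p|\le2R$.

Let $\zeta(p)\ge0$ be smooth, equal to 1 on $[-R,R]$ and supported in $[-2R,2R]$. Let $\varphi(p)$ be smooth and convex, with $\varphi''\ge1$ on $[-2R,2R]$ and $\varphi''=0$ for $|p|\ge3R$. For large $A$, the function $U=\zeta U_0+A\varphi$ satisfies
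\begin{displaymath}
\D U=\zeta\,\D U_0+\tfrac12D(q)\big[\zeta''U_0+2\zeta'\partial_pU_0+A\varphi''\big]\ge c\,\zeta .
\end{displaymath}
Equation~(\ref{eq.gen}) now holds for all $p$, since for $|p|\ge4R$ the function $U$ is linear in $p$ and its drift is $O(\chi^2)$. Moreover $U\le C(1+|p|)$ and $U(v_0)\ge-C|\ln\xi|$. The total expected increase of $U$ is therefore at most $C(\sqrt{\chi t}+\chi^2t+|\ln\xi|)=o(\chi t)$. Sum Eq.~(\ref{eq.gen}) over $n<t$ and divide by $\chi n_0t$. The mean fraction in question is at most $C\sup|\rho|+o(1)$, and $\rho$ is arbitrarily small. This proves the claim.

Next let $B(q)=\int b(\theta)\cdot b(\theta-q)\,d\theta$. It has zero mean, so it has a periodic primitive $\Psi$. Put $\psi(p)=p/(p^2+R)$. By Eq.~(\ref{eq.pair}) and $\chi|p|\le8w\to0$, the bounded function $\Psi(q)\psi(p)$ has increments $O(\sqrt\chi)$, with conditional mean
\begin{displaymath}
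\chi\big[B(q)\,p\psi(p)+O(R^{-3/2})+o(1)\big].
\end{displaymath}
The martingale part of its total increment is $O(\sqrt{\chi t})$ in mean square. Also $|1-p\psi|\le1/R$ for $|p|>R$. Together with the first claim, this gives $t^{-1}\sum_{n<st}B(q_n)=O(1/R)+o(1)$ in probability. Since $R$ is arbitrary, these sums tend to zero.

Over $n_0$ steps $q$ changes by $o(1)$. Averaging along the rotation as before, we get
\begin{displaymath}
t^{-1}\sum_{n<st}b(\theta_n)\cdot b(\tilde\theta_n)\to0,\qquad t^{-1}\sum_{n<st}|b(\theta_n)|^2\to s\int|b|^2
\end{displaymath}
in probability, and likewise for $\tilde\theta$. Up to $O(w)$, these are the conditional covariances of the rescaled actions. Their drifts are $O(\xi\sqrt t)\to0$, their jumps tend to zero, and stopping is negligible by Eq.~(\ref{eq.azuma}). The martingale functional central limit theorem (Ref.~\cite{EK}, Theorem 7.1.4) concludes the proof.\eop

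We now consider arbitrary noise, and lift $\theta$ to the real line. No invariant circle need remain, but some orbits stay close to $\Gamma$. They are action minimisers, as in Aubry-Mather theory and its random version~\cite{EKMS}.

\stm{Lemma 3}{For every noise sequence, every $\vartheta_0$ and every $|\bar I|\le w$, there is an orbit with initial angle $\vartheta_0$ and $|I_n-\bar I|\le C\sqrt\xi$ for all $n\ge0$.}

\pf By twist and exactness, the $n$th map has a generating function $h(\theta'-\theta)+r_n(\theta,\theta')$. Here $h'=\Omega^{-1}$, so $1/2\le h''\le2$. The term $r_n$ is $O(\xi)$ in $C^1$ and is unchanged when both angles increase by 1. For a finite horizon $n_1$, minimise
\begin{displaymath}
\sum_{n<n_1}\big[h(u_n)-\bar Iu_n+r_n(\vartheta_n,\vartheta_{n+1})\big],\qquad u_n=\vartheta_{n+1}-\vartheta_n\in\Omega([\bar I-w,\bar I+w]),
\end{displaymath}
with $\vartheta_0$ fixed and the last angle free.

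Moving one angle so as to bring two consecutive increments closer respects the constraint. Hence a minimiser has $|u_{n+1}-u_n|\le C\xi$. Moving the last angle shows that $|u_{n_1-1}-\Omega(\bar I)|\le C\xi$.

Suppose that $u_j-\Omega(\bar I)\ge A\sqrt\xi$ with $A$ large, and put $\tau=\lceil\xi^{-1/2}\rceil$. Then $j+\tau<n_1$, and $u_n-\Omega(\bar I)\ge(A-C)\sqrt\xi$ for $j\le n<j+\tau$. Lower each of these increments by $1/\tau$. The later angles drop by exactly 1, so their terms do not change. The terms $h(u_n)-\bar Iu_n$ decrease in total by at least $(A-C-1)\sqrt\xi/2$. The terms $r_n$ change in total by $O(\xi\tau)=O(\sqrt\xi)$. This contradicts minimality, and the opposite sign is treated in the same way.

The constraint is therefore inactive, and the minimiser is an orbit with $I_n=h'(u_n)+O(\xi)$. Let $n_1\to\infty$ along a subsequence.\eop

We call such an orbit a \emph{guide at level $\bar I$}. Its integer translates are also orbits. They serve as barriers in a shooting argument of Wa\.zewski type~\cite{Con}.

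\stm{Lemma 4}{Let $\vartheta_n$ be the angles of a guide at level $|\bar I|\le w/4$, and let $1\le m\le2\xi^{-4/5}$ be an integer. Let $\gamma$ be an arc in $\{|\theta-\vartheta_0|<m,\ |I-\bar I|\le\xi^{1/10}\}$. Suppose that its ends first leave the moving strip $|\theta-\vartheta_n|\le m$ on opposite sides, by time $n_1$. Then for every $n\ge n_1$ some subarc stays in $|I|\le w/2$ up to time $n$, and its $n$th image joins the two sides of the strip.}

\pf Until it leaves the strip, an orbit from $\gamma$ has $|I-\bar I|\le A\xi^{1/10}\le w/4$, for a large constant $A$. Otherwise, for $cA\xi^{-9/10}$ steps before the first violation, $I-\bar I$ would have one sign and modulus at least $A\xi^{1/10}/2$. Then $\theta-\vartheta$ would move by $cA^2\xi^{-4/5}>2m$, which is impossible inside the strip.

Suppose that such an orbit lies on a side at time $j$, not having left before. At fixed $\theta_j$, the next angle increases with $I_j$ and the previous angle decreases with it. Hence the orbit either crosses that side at time $j+1$ or coincides with the translated guide. The second case is excluded, since it starts in the open strip.

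It follows that the sets of points of $\gamma$ that first leave through the left side, or through the right side, by time $n$ are open. They are disjoint and contain one end each. So there is a closed subarc disjoint from both, with one end in the closure of each. Each of its ends touches the corresponding side at some time $j\le n$. By the preceding paragraph, $j=n$.\eop

Put $\delta=K^{-20}$. A \emph{$\delta$-arc} is an arc whose ends are at distance $\delta$ and which lies in the closed disc of radius $\delta$ about its first end. Its \emph{level} $\bar I$ is the action of that end. No bound on its length or curvature is required. Any arc with ends at distance at least $\delta$ contains a $\delta$-arc.

Lemma 4 involves the whole future through the guide, but its hypothesis can be secured in finite time. Take a $\delta$-arc with ends $z,\tilde z$ and level $|\bar I|\le w/4$. Put
\begin{displaymath}
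t_1=\lfloor\xi^{-6/5}\rfloor\le N,\qquad m=\lceil\xi^{-4/5}\rceil,\qquad \Theta_n=\theta_n-\theta(z)-n\Omega(\bar I).
\end{displaymath}
We say that the arc \emph{passes the test} if, within $t_1$ steps and inside the layer, $\Theta_n(z)$ exceeds $2m$ before falling below $-m/2$, and $\Theta_n(\tilde z)$ falls below $-2m$ before exceeding $m/2$.

Since $m\sim\xi t_1^{3/2}$, Lemma 2 shows that the two paths $\Theta_{\lfloor st_1\rfloor}/m$ converge to integrals of independent Brownian motions. The test therefore succeeds with probability at least some $p_0>0$, uniformly in the arc and in small $\xi$. Every guide at level $\bar I$ with $\vartheta_0=\theta(z)$ has $|\Theta_n|\le C\sqrt\xi\,t_1=o(m)$ for $n\le t_1$. Thus \emph{an arc that passes the test satisfies Lemma 4 for every continuation of the noise}.

The next step keeps particles near $\Gamma$ when the noise is typical. The idea of following the better of two points comes from Refs.~\cite{CSS,SS}, and the boxes below are windows in the sense of Easton~\cite{Eas}. Here we also keep account of how much length the selection retains.

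\stm{Lemma 5}{There is $s>0$ with the following property, where $V(\bar I)=e^{s|\bar I|/\ell}$. To a $\delta$-arc $\gamma$ of level $|\bar I|\le w$ and the next $N$ values of the noise one can assign finitely many disjoint subarcs $\gamma_i$, weights $\pi_i$ with $\sum\pi_i\le1$, and numbers $\Lambda_i$, such that:
\begin{enumerate}
\item[(a)] $\gamma_i$ stays in the layer for $N$ steps, $F_N\gamma_i$ is a $\delta$-arc of some level $\bar I_i$, and $\|DF_N\|\le\Lambda_i$ on $\gamma_i$;
\item[(b)] $e^{c\chi N}\le\Lambda_i\le L^{2N}$ and $\pi_i\Lambda_i\le K^{15}$;
\item[(c)] $\E\sum\pi_i\ge1-2\xi^8$ and $\E\sum\pi_iV(\bar I_i)\le(1-c)V(\bar I)+C$.
\end{enumerate}}

\pf Let $e$ be the direction of the chord joining the ends of $\gamma$. Call a point $z$ in the middle third of the chord \emph{regular} if it satisfies Eq.~(\ref{eq.regular}) with this vector. We use $K\gg N$ to absorb constants.

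Fix a regular $z$. Let $A_n$ be the derivative of the $n$th map along its orbit, $e_n=DF_ne/a_n$, and $\mu_n=a_{n+1}/a_n$. By area preservation, $A_ne_n^\perp=\beta_ne_{n+1}+\mu_n^{-1}e_{n+1}^\perp$ with $|\beta_n|\le L$. Put
\begin{displaymath}
g_n=e_n^\perp+\tau_ne_n,\qquad \tau_n=-\sum_{j=n}^{N-1}\frac{\beta_j}{\mu_j}\Big(\frac{a_n}{a_j}\Big)^2 .
\end{displaymath}
Then $A_ng_n=g_{n+1}/\mu_n$, $\tau_N=0$, and $|\tau_n|\le L^2NK^2\le K^3$. In particular,
\begin{equation}
\|A_{n-1}\cdots A_j\|\le K^9a_n/a_j .
\label{eq.norm}
\end{equation}
Let $Q_n$ be the box of points $F_nz+u_1e_n+u_2g_n$ with $|u_1|\le r_n$ and $|u_2|\le r_n'$, where
\begin{displaymath}
r_n=\delta\Big(1-\frac1N\Big)^n\min\Big\{\frac{a_n}3,\ 4K\min_{j\le n}\frac{a_n}{a_j}\Big\},\qquad
r_n'=2\delta\Big(1+\frac1N\Big)^n\max_{j\le n}\frac{a_j}{a_n}.
\end{displaymath}
We have $\delta/(12K)\le r_n\le4K\delta$ and $2\delta\le r_n'\le6K\delta$. So $Q_n$ lies within $K^5\delta$ of $F_nz$. On $Q_n$ the map is $(u_1,u_2)\mapsto(\mu_nu_1,u_2/\mu_n)$, with an error at most $K^{14}\delta^2=K^{-6}\delta$. This is smaller than the margins
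\begin{displaymath}
\mu_nr_n-r_{n+1}\ge\mu_nr_n/N\ge K^{-2}\delta,\qquad r_{n+1}'-r_n'/\mu_n\ge r_n'/(\mu_nN)\ge K^{-2}\delta .
\end{displaymath}
Thus the image of an arc that crosses $Q_n$ in the $u_1$ direction contains an arc that crosses $Q_{n+1}$.

A subarc of $\gamma$ crosses $Q_0$, because $|u_2|\le\delta$ on $\gamma$ and its ends lie on opposite sides, at $|u_1|\ge\delta/3=r_0$. Also $r_N\ge\delta$, and the last frame is orthonormal. Hence some subarc $\gamma(z)$ stays within $K^5\delta$ of the orbit of $z$ and is mapped by $F_N$ onto a $\delta$-arc.

Next let $\tilde A_n$ be matrices with $\|\tilde A_n-A_n\|\le3LK^5\delta$. For any vector $u$, set $u_n=\tilde A_{n-1}\cdots\tilde A_0u$ and $u_n^0=A_{n-1}\cdots A_0u$. Variation of constants and Eq.~(\ref{eq.norm}) give
\begin{displaymath}
|u_n-u_n^0|/a_n\le K^{-5}\max_{j\le N}|u_j|/a_j .
\end{displaymath}
Therefore the perturbed product of $N$ matrices has norm at most $2K^9a_N$, and it stretches $e$ by at least $a_N/2$. Applied to derivatives on $\gamma(z)$, this shows that $\|DF_N\|\le2K^9a_N$ there. We may also apply it to derivatives averaged between two orbits. It shows that a point of the chord whose orbit stays within $3K^5\delta$ of that of $z$ lies within $6K^5\delta/a_N$ of $z$.

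Choose, from left to right, a maximal family of regular points $z_i$ such that any two of their orbits are at least $3K^5\delta$ apart at some time $n\le N$. The arcs $\gamma_i=\gamma(z_i)$ are disjoint. Assign every regular point to the first $z_i$ whose orbit stays within $3K^5\delta$ of its own, and put $\Lambda_i=2K^9a_N(z_i)$. This gives (a) and the bounds on $\Lambda_i$.

Now draw two independent uniform points in the middle third of the chord. Keep the one with the smaller final action $I_N$ if $\bar I\ge0$, and the larger otherwise. Let $\pi_i$ be the probability, given the noise, that the kept point is regular and assigned to $z_i$. \emph{For every value of the noise, the kept point has at most twice the uniform density.} Hence $\pi_i\le72K^5/a_N(z_i)$, which completes (b). Lemma 1 gives the first bound in (c).

For the second bound, suppose that $\bar I\ge0$, and let $\Delta=(I_N-\bar I)/\ell$ for the kept point. The two points are at least $\xi\delta$ apart with probability $1-O(\xi)$. By Lemma 2, $\Delta$ converges in law to the minimum of two independent centred Gaussians, which has negative mean. By Azuma's inequality its tails are uniformly sub-Gaussian. So $\E e^{s\Delta}\le1-c$ and $\E e^{-s\Delta}\le C$ for a small fixed $s$. The level $\bar I_i$ differs from the final action of the kept point by at most $4K^5\delta=o(\ell)$. Thus $V(\bar I_i)\le(1+o(1))[V(\bar I)e^{s\Delta}+e^{-s\Delta}]$, and (c) follows. The case $\bar I<0$ is symmetric.\eop

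All choices of points and subarcs, here and below, are made by fixed Borel rules.

We can now combine the two mechanisms. Put $J=\lceil\xi^{-4}\rceil$, $J'=\lceil\xi^{-1}\rceil$ and $T=(J+J')N$. Call a period of $T$ steps an \emph{epoch}. Start an epoch with a $\delta$-arc of level $|\bar I|\le w/2$, and define a random chain of arcs by applying Lemma 5 every $N$ steps. The chain moves to $F_N\gamma_i$ with probability $\pi_i$. It is killed with the remaining probability, and also if its level exceeds $w$ in modulus. It stops successfully at the first index $J\le j<J+J'$ at which its arc has $|\bar I|\le w/4$ and passes the test.

By (c), the expectation of $V$ at index $j$, restricted to living chains, is at most $(1-c)^je^{sw/2\ell}+C$. The probability that the level ever exceeds $w$, or exceeds $w/4$ at some index $j\ge J$, is therefore at most $C(J+J')e^{-sw/4\ell}$. This is smaller than any power of $\xi$, since $w/\ell\ge\xi^{-\sigma/2}$. The other kind of killing has total probability at most $2\xi^8(J+J')$. Each test uses fresh noise, so all $J'$ tests fail with probability at most $(1-p_0)^{J'}$. Altogether, the chain fails with probability at most $\xi^3$.

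Call the epoch \emph{bad} for the starting arc if, given the noise, the chain succeeds with probability less than $1/2$. By Markov's inequality,
\begin{equation}
\Pr(\text{bad})\le2\xi^3 .
\label{eq.bad}
\end{equation}

Call a closed interval $Y\subset\Sigma$ \emph{secure at time $n_1$} if the noise before $n_1$ guarantees the following. For every continuation of the noise and every $n\ge n_1$, some subinterval of $Y$ stays in the layer up to time $n$ and is mapped by $F_n$ onto a $\delta$-arc of level $|\bar I|\le w/2$.

Let $Y_1$ be the piece $|I|\le A\sqrt\xi$ of $\Sigma$ at its crossing with $\Gamma$, with $A$ large. Take $m=1$ and a guide at level 0 starting at the angle of the crossing. By Eq.~(\ref{eq.nf}), the ends of $Y_1$ leave the strip on opposite sides within $\lceil\xi^{-1/2}\rceil$ steps. By Lemma 4, $Y_1$ is secure at time $T$.

We build a tree of nested intervals $Y_k$, secure at time $kT$, with masses $\nu(Y_k)$. Each carries a bound $\Lambda(Y_k)$ for the stretching of $\Sigma$ by $F_{kT}$, valid at those points of $Y_k$ that have stayed in the layer. Start with $\nu(Y_1)=1$ and $\Lambda(Y_1)=CL^T$. Given $Y_k$, take a $\delta$-arc that it provides at time $kT$, and consider the next epoch.

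If the epoch is bad, the only child is $Y_k$ itself. Its mass is unchanged and its bound is multiplied by $L^T$. Otherwise the children are the preimages in $\Sigma$ of the arcs at which the chain can stop successfully. They are disjoint, and they are secure at time $(k+1)T$ because they pass the test. We divide the mass among them according to the law of the chain, given the noise and given success. For a child that stops at index $j$, the bound is multiplied by $L^{T-jN}$ and by the $j$ numbers $\Lambda_i$ along the chain.

In both cases,
\begin{equation}
e^{c\chi T}\le\Lambda(Y_{k+1})/\Lambda(Y_k)\le L^{2T}.
\label{eq.ratio}
\end{equation}
The product $\nu\Lambda$ grows by the factor $L^T$ in a bad epoch. In any other epoch, by (b), it grows by at most
\begin{displaymath}
2K^{15(J+J')}L^{J'N}\le e^{\kappa_0T},\qquad \kappa_0=C|\ln\xi|/N .
\end{displaymath}

Choose a branch of the tree at random according to $\nu$. The interval $Y_k$ depends only on the noise before time $kT$ and on the choices made so far. By Eq.~(\ref{eq.bad}) and the strong law for bounded martingale differences, the upper frequency of bad epochs on the branch is almost surely at most $2\xi^3$. Note that $2\xi^3\ln L<\kappa_0$. By Fubini's theorem, for almost every realisation there are $k_0$ and a set $\mathcal G$ of branches, with $\nu(\mathcal G)\ge1/2$, on which
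\begin{equation}
\nu(Y_k)\,\Lambda(Y_k)\le e^{2\kappa_0kT}\qquad(k\ge k_0).
\label{eq.mass}
\end{equation}
Being secure, $Y_k$ contains an interval of length at least $\delta L^{-T}/\Lambda(Y_k)$ that survives up to time $(k+1)T$. Summing over the intervals of generation $k$ on branches of $\mathcal G$ gives
\begin{displaymath}
P\big((k+1)T\big)\ge c\,\delta L^{-T}e^{-2\kappa_0kT}.
\end{displaymath}
Hence $\overline\kappa\le2\kappa_0\le C|\ln\xi|\,\xi^{2-3\sigma}$. Taking $3\sigma<\eta$ proves the first inequality of Eq.~(\ref{eq.law}).

The opposite bound is easier, since here the mean suffices. Let $d=1$, let $W$ be a compact set in the plane, and define $\mathcal Tu=\E[(1_Wu)\circ f_{\xi\omega}]$. Norms are those of $L^2$ with respect to area. The following is a Poincar\'e inequality along the field $X$.

\stm{Lemma 6}{Let $W_0\subset W$ be compact. Suppose that each point of $W_0$ leaves $W$ under the flow of $X$, in forward or backward time. Then, for small $\xi$,
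\begin{displaymath}
\|\mathcal Tu\|^2\le\|u\|^2-c\xi^2\int_{W_0}u^2 .
\end{displaymath}}

\pf We may assume that $u$ vanishes outside $W$. Let $\tilde\omega$ be an independent copy of $\omega$, and put $g=f_{\xi\omega}\circ f_{\xi\tilde\omega}^{-1}$. Area preservation gives
\begin{displaymath}
\|u\|^2-\|\mathcal Tu\|^2=\tfrac12\E\|u\circ g-u\|^2 .
\end{displaymath}
On compact sets $g=\mathrm{id}+\xi(\omega-\tilde\omega)X+O(\xi^2)$, and $|\omega-\tilde\omega|\ge c$ with positive probability. By compactness there are finitely many times such that, at one of them, the flow has taken any given point of $W_0$ a fixed distance away from $W$. Powers of $g$ approximate the flow. On the above event we thus get a bounded number of integers $|k_i|\le C/\xi$ such that each point of $W_0$ is mapped outside $W$ by some $g^{k_i}$. Therefore
\begin{displaymath}
\int_{W_0}u^2\le\sum_i\|u\circ g^{k_i}-u\|^2\le C\xi^{-2}\|u\circ g-u\|^2 .
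\end{displaymath}
Taking expectations proves the lemma.\eop

Under the assumptions of Theorem 1(ii), no forward orbit of $X$ stays in $W$. Otherwise the Poincar\'e-Bendixson theorem would give a closed orbit, which would enclose a zero. So we may take $W_0=W$, and the mean surviving area is at most $Ce^{-c\xi^2n}$. Fubini's theorem and the Borel-Cantelli lemma prove (ii).

We now apply these results to the map~\cite{LFO,RMG}
\begin{equation}
x_{n+1}=\lambda_n\big[x_n-(x_n+y_n)^2/4\big],\qquad y_{n+1}=\lambda_n^{-1}\big[y_n+(x_n+y_n)^2/4\big].
\label{eq.map}
\end{equation}
Here $\lambda_n=6+\varepsilon_n$, with independent $\varepsilon_n$ uniform on $[-\xi,\xi]$, and $W=[-5,5]^2$.

\stm{Theorem 2}{For $\xi=0$, the point $(48/25,12/25)$ is elliptic of period two. It is surrounded by arbitrarily small circles that satisfy (H) for the second iterate. Let $\Sigma\subset W$ be a horizontal segment crossing one of these small circles transversally, and let $\eta>0$. For each sufficiently small $\xi>0$, almost surely,
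\begin{displaymath}
\frac{c\,\xi^2}{|\ln\xi|}\le\underline\kappa\le\overline\kappa\le\xi^{2-\eta},\qquad
\frac{c\,\xi^2}{|\ln\xi|}\le1-\overline{\dim}_B\mathcal S\le1-\dim_H\mathcal S\le\xi^{4/3-\eta}.
\end{displaymath}}

We first check (H). For $\lambda=6$, the variable $v_n=\frac{35}{24}(x_n+y_n)-\frac{37}{12}$ obeys
\begin{displaymath}
v_{n+1}+v_{n-1}=\tfrac{481}{144}-v_n^2 .
\end{displaymath}
The periodic orbit is $v=5/12,\ 19/12$. Put $A=5/6$ and $B=19/6$. The second iterate has trace $AB-2=23/36$, so the orbit is elliptic and has no resonance of order up to four.

To compute the twist, write the deviation from the orbit as $\alpha_0+2\alpha_1\cos n\phi+2\alpha_2\cos2n\phi+\cdots$ for even $n$, and with coefficients $\beta_j$ for odd $n$. To leading order $\alpha_1^2=B\varrho$ and $\beta_1^2=A\varrho$, where $\varrho$ measures the squared amplitude. The harmonics $j=0,2$ satisfy
\begin{displaymath}
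A\alpha_j+k_j\beta_j=-g_jB\varrho,\qquad k_j\alpha_j+B\beta_j=-g_jA\varrho,
\end{displaymath}
with $(k_0,g_0)=(2,2)$ and $(k_2,g_2)=(23/36,1)$. Hence
\begin{displaymath}
B\alpha_j+A\beta_j=-g_j\varrho\,\frac{A^3+B^3-2k_jAB}{AB-k_j^2},
\end{displaymath}
which is $32\varrho$ for $j=0$ and $-766\varrho/59$ for $j=2$. The first harmonic gives
\begin{displaymath}
4\cos^2\phi=(A+2\alpha_0+2\alpha_2)(B+2\beta_0+2\beta_2)+O(\varrho^2)=\frac{95}{36}+\frac{2244}{59}\varrho+O(\varrho^2).
\end{displaymath}
The twist is thus non-zero. The KAM theorem~\cite{SM} provides arbitrarily small Diophantine circles with twist, which after rescaling approach the ellipses of the linearised map.

The second iterate is a random map with $d=2$, after a constant rescaling of $\xi$. The field $X=(x,-y)/6$ is Hamiltonian, with Hamiltonian proportional to $xy$. So the component of $b$ belonging to the second step is, up to a factor and a shift, the derivative of $xy$ along $\Gamma$. The gradient of $xy$ does not vanish at the elliptic point. On small circles the first Fourier coefficient of $b$ is therefore non-zero, and (H) holds. Theorem 1(i), applied to a small neighbourhood of $\Gamma$, gives the two upper bounds in Theorem 2.

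For the lower bound on the rate we must deal with the saddle at the origin, where $X$ vanishes. Let $O$ be a small open disc about the origin, disjoint from the possible first images of $\Sigma$. Lemma 6 applies with $W_0=W\setminus O$. It shows that the operator $\mathcal T_1u=\mathcal T(e^{c\xi^21_{W_0}}u)$ has norm at most 1. Put $k_1=\lceil12|\ln\xi|\rceil$, and describe a long visit to $O$ by
\begin{displaymath}
\mathcal Q_ku(z_0)=1_{W_0}(z_0)\,\E\big[u(z_k);\ z_1,\dots,z_k\in O\big],\qquad k\ge k_1 .
\end{displaymath}
By area preservation, its $L^1$ norm is at most 1.

To bound its $L^\infty$ norm, condition on all the noise after the first step. By the Hadamard-Perron theorem for sequences of maps~\cite{KH}, the points $z_1$ that stay in $O$ up to time $k$ lie within $C2^{-k}$ of a local stable curve. For small $\xi$ this curve is $C^1$-close to the unperturbed one, $x=\frac{54}{215}y^2+O(y^3)$. The latter is transversal to $X$ in $O$, except at the origin. Since $z_0\notin O$, the point $z_1$ is bounded away from the origin. As $\varepsilon_0$ varies, it moves along $X$ with a speed bounded below. So the visit has probability at most $C2^{-k}/\xi$. Interpolation gives $\|\mathcal Q_k\|\le C(2^{-k}/\xi)^{1/2}$.

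Split an orbit that starts in $W_0$ into its maximal visits to $O$ of length at least $k_1$ and the stretches between them. A stretch of $m$ steps meets $W_0$ at least $\lfloor m/k_1\rfloor$ times. Its positive operator $\mathcal R_m$ is thus dominated by $e^{-c\xi^2\lfloor m/k_1\rfloor}\mathcal T_1^m$. With $\kappa_1=c\xi^2/(2k_1)$ we get
\begin{displaymath}
\sum_{m\ge0}e^{\kappa_1m}\|\mathcal R_m\|\le C/\kappa_1,\qquad \sum_{k\ge k_1}e^{\kappa_1k}\|\mathcal Q_k\|\le\xi^3 .
\end{displaymath}
The product of these sums is less than $1/2$. Summing over the number of long visits, the mean area of the points of $W_0$ that survive $n$ steps is at most $C_\xi e^{-\kappa_1n}$.

It remains to pass from area to $\Sigma$. The product $h=x_1y_1$ does not depend on the noise, and it is a quartic polynomial of the position on $\Sigma$. The part of $\Sigma$ where $|h'|<\varrho$ has length at most $C\varrho^{1/3}$. Given the position, $\ln|x_1|$ has density at most $C/\xi$, and the area element is $dh\,d\ln|x_1|$. The rest of $\Sigma$ therefore gives $z_1$ a density at most $C/(\xi\varrho)$. Choosing $\varrho=e^{-3\kappa_1n/4}$, we find
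\begin{equation}
\E P(n)\le C\varrho^{1/3}+C_\xi e^{-\kappa_1n}/\varrho\le C_\xi e^{-\kappa_1n/4}.
\label{eq.mean}
\end{equation}
The Borel-Cantelli lemma gives $\underline\kappa\ge\kappa_1/4\ge c\xi^2/|\ln\xi|$.

We turn to the fractal dimension. The proof of Eq.~(\ref{eq.mean}) applies equally to the square $[-6,6]^2$ and a slightly longer segment. Let $L_1\ge2$ be a Lipschitz constant of the maps on this square. Every point within $L_1^{-n}$ of $\mathcal S$ stays in the square for $n$ steps. Almost surely, the $L_1^{-n}$-neighbourhood of $\mathcal S$ on the line thus has length at most $e^{-\kappa_1n/5}$ for large $n$. This gives $1-\overline{\dim}_B\mathcal S\ge c\kappa_1$, as stated in Theorem 2.

For the dimension bound of Theorem 1 we return to the tree. Each $Y_k$ contains points that survive up to time $kT$. By compactness, the intersection of a branch contains a point that stays in the layer for ever. Send each branch of $\mathcal G$ to the leftmost such point. This carries $\nu$ to a measure on $\mathcal S$ of mass at least $1/2$. Equations~(\ref{eq.ratio}) and~(\ref{eq.mass}) give, on $\mathcal G$ and for $k\ge k_0$,
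\begin{displaymath}
\nu(Y_k)\le\Lambda(Y_k)^{-d_0},\qquad d_0=1-\frac{2\kappa_0}{c\chi}.
\end{displaymath}

Take a small $r>0$, and stop each branch at the last $k$ with $\delta/\Lambda(Y_k)\ge r$. The stopped intervals are disjoint and have length at least $r$, so an interval of length $r$ meets at most three of them. By Eq.~(\ref{eq.ratio}), each one on a branch of $\mathcal G$ has mass at most $C_\xi r^{d_0}$. The mass distribution principle~\cite{Fal} gives
\begin{displaymath}
\dim_H\mathcal S\ge d_0\ge1-C|\ln\xi|\,\xi^{4/3-3\sigma}.
\end{displaymath}
This completes the proofs of Theorems 1 and 2.

Neither exponent in Eq.~(\ref{eq.law}) can be increased. Consider the randomly kicked rotor
\begin{displaymath}
I'=I+\xi\omega\sin2\pi\theta,\qquad\theta'=\theta+I',
\end{displaymath}
with $W=\{0.2\le I\le0.3\}$ and $\Sigma$ a vertical segment across $W$. Every Diophantine circle inside $W$ satisfies (H). In the larger band $0.1\le I\le0.4$ we have $\sin^22\pi\theta+\sin^22\pi(\theta+I)\ge c$. So $I$ is a martingale whose variance grows by at least $c\xi^2$ every two steps. Its mean exit time is at most $C\xi^{-2}$ from every point. By the Markov property, it stays in the band for $n$ steps with probability at most $2e^{-c\xi^2n}$. In particular $\underline\kappa\ge c\xi^2$.

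Scaled tangent vectors obey $p'=p+2\pi\sqrt\chi\,\omega q\cos2\pi\theta$ and $q'=q+\chi p'$. Hence $\E|v'|^2\le(1+C\chi)|v|^2$, and $\E\|DF_n\|\le C_\xi e^{C_1\chi n}$ for some constant $C_1$. Divide $\Sigma$ into intervals of length about $e^{-2C_1\chi n}$. If one of them meets $\mathcal S$, then either its first end stays in the larger band for $n$ steps, or one of its first $n$ images has length at least $0.1$. The probability of this is at most
\begin{displaymath}
2e^{-c\xi^2n}+C_\xi ne^{-C_1\chi n}\le C_\xi e^{-c\xi^2n}.
\end{displaymath}
By the Borel-Cantelli lemma, $\overline{\dim}_B\mathcal S\le1-c\xi^{4/3}$ almost surely. For this map the rate is therefore $\xi^{2+o(1)}$ and the codimension is $\xi^{4/3+o(1)}$.

In conclusion, we have proved that the quadratic exponent for escape from KAM islands holds for almost every single realisation of a random map, in the limit of infinite time. For the map~(\ref{eq.map}), Theorem 2 and Eq.~(\ref{eq.mean}) show that the two rates compared in Ref.~\cite{BAE} have the same exponent. The particles that never leave form a set of dimension below one, but its codimension is at most $\xi^{4/3-o(1)}$. The fit $\xi^{0.37}$ therefore cannot be the weak-noise law of this codimension.

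The estimates fix the exponent of the rate but not its prefactor, and we have not shown that $\underline\kappa=\overline\kappa$. For the map~(\ref{eq.map}) they place the exponent of the codimension between $4/3$ and $2$. They also give no numerical value for the amplitude below which they apply.

These results bear on the flows that motivated Ref.~\cite{RMG}, such as vortices carrying plankton or blood particles. All the particles in such a vortex feel one history of the velocity field. To the extent that a random map with twist describes the flow, no average over histories is needed to justify the diffusive exponent of the leakage.

\end{document}
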